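\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Hom}{Hom}

\title[Homological invariance of infinite K-area]{A short proof of the homological invariance of infinite K-area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Hunger's theorem that almost flat bundles correspond, up to a constant factor, under maps inducing
  isomorphisms of fundamental groups, and that infinite K-area of a closed oriented manifold is decided by its fundamental class in
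  group homology. The proof rests on a one-line recursion which makes an approximate unitary cocycle exact in as many steps as there
  are charts, and which keeps the derivatives small while doing so.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Almost flat bundles go back to the work of Connes, Gromov and Moscovici \cite{CGM} on the Novikov conjecture. For a Hermitian bundle
with compatible connection $\nabla$ over a closed Riemannian manifold $M$, put
\[
  \|\mathcal R^\nabla\|=\sup_{\|v\wedge w\|\leq 1}\|\mathcal R^\nabla(v,w)\|_{\mathrm{op}},
\]
where $\mathcal R^\nabla$ is the curvature. When this number is small, parallel transport defines a nearly multiplicative map $\rho$
from $\pi_1M$ to a unitary group. Following Gromov \cite{Gromov}, an oriented $M$ of even dimension is said to have \emph{infinite
K-area} if $\|\mathcal R^\nabla\|$ can be made arbitrarily small on bundles with a non-zero Chern number. The rank of these bundles is
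unrestricted, so every estimate has to be uniform in the rank.

Mishchenko and Teleman \cite{MT} showed that sufficiently flat bundles come from $B\pi_1M$. Hunger \cite{Hunger} made this
quantitative, for bundles of Hilbert C*-modules over simplicial complexes. Following the scheme which Brunnbauer and Hanke \cite{BH}
had used for enlargeability, he deduced that infinite K-area depends only on the image of $[M]$ in $H_*(B\pi_1M;\Q)$. We reprove these
results with the same definitions and in the same generality.

Hunger builds his bundles skeleton by skeleton, using a trivialization lemma and an extension theorem for unitary-valued Lipschitz
maps. He then needs subdivisions, a mapping cylinder, a smoothing procedure, and Fukumoto's extension lemma for connections
\cite{Fukumoto}. The other established way from $\rho$ to a bundle is to form an almost projection in a larger matrix algebra and to
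cut its spectrum. Dadarlat \cite[Section 3]{Dadarlat} shows that this recovers a bundle of small curvature, by passing to a quotient of
an infinite product of matrix algebras. The passage from approximate representations to bundles is also developed by Carri\'on and
Dadarlat \cite{CD} and by Willett \cite{Willett}. The work closest to ours is that of Kubota \cite{Kubota}. He corrects approximate
cocycles to exact ones (Lemma 4.4 there), identifies nearby cocycles by polar decomposition (Lemma 3.4), and compares the topological
and the smooth notion of almost flatness (Section 4).

We keep this strategy. What is new, to our knowledge, is the way in which the cocycle is corrected. Choose cutoff functions
$r_1,\ldots,r_N$ for the charts, one of which equals $1$ at any given point. For $m=1,\ldots,N$ in turn, replace
\[
  g_{ij}\quad\text{by the unitary part of}\quad(1-r_m)\,g_{ij}+r_m\,g_{im}g_{jm}^*.
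\]
Where $r_m=1$ the result is a cocycle, and a cocycle is never changed again. So we have a cocycle everywhere after $N$ steps. There is
no limit to take and no spectral projection to trivialize, and the cover is never shrunk or refined. The output is smooth and has small
derivative, so the one construction supplies both the Lipschitz transition functions and the connection of small curvature. The step
may be seen as a one-point version of the averaging of Grove, Karcher and Ruh \cite{GKR}, organized like the Floyd--Warshall algorithm
\cite{Floyd}. Transition functions were built from constant data by a different interpolation, inductive over cells, by Phillips and
Stone \cite{PS}.

The paper is arranged as follows. Section \ref{sec:bundles} recalls the definitions, and section \ref{sec:cocycle} proves the
\emph{cocycle lemma} just described. In section \ref{sec:representations} we show that almost flat bundles have an approximate
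monodromy, that every almost representation is such a monodromy, and that the monodromy determines the bundle. Section
\ref{sec:manifolds} compares almost flatness with small curvature.

The main results are in the last two sections. Theorem \ref{thm:pullback} says that almost flat bundles can be pulled back along any
map, and pushed forward along any map inducing an isomorphism of fundamental groups, at the cost of a constant factor. Theorem
\ref{thm:invariance} and corollary \ref{cor:manifolds} give the homological invariance of infinite K-area. These statements contain
Theorems 6.4, 7.2, 7.3 and Corollary 7.4 of \cite{Hunger}, in the numbering of the first arXiv version. The proofs use only textbook
facts about coverings, homology, connections and C*-algebras.

\section{Almost flat bundles}\label{sec:bundles}

\subsection{Preliminaries and definitions}

Let $V$ be a finitely generated projective Hilbert module over a C*-algebra $A$, let $\mathcal L(V)$ be its C*-algebra of adjointable
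operators, and let $U(V)$ be the unitary group of $\mathcal L(V)$ with the norm topology. A \emph{bundle} has fibre $V$ and structure
group $U(V)$; for $A=\C$ it is a Hermitian vector bundle. A \emph{frame} of a bundle $E$ over a set $Z$ is a continuous family of
unitaries $F(x)\colon V\to E_x$, $x\in Z$. We identify simplicial complexes with their realizations. Simplices are closed and carry
the standard metric, in which edges have length $\sqrt2$.

\begin{dfn}[\cite{Hunger}]
  A bundle over a finite complex $X$ is \emph{$\epsilon$-flat} if it is equipped with frames $\Phi_\sigma$ over the simplices such
  that $\Phi_\tau^*\Phi_\sigma\colon\tau\to U(V)$ is $\epsilon$-Lipschitz whenever $\tau\subset\sigma$. Transport along an edge $e$
  from $p$ to $q$ is $T_{(p,q)}=\Phi_e(q)\Phi_e(p)^*$, and transport $T_\omega$ along an edge path $\omega$ is defined by composition.

  If $X$ is a subcomplex of $Y$, let $\Omega_{X\subset Y}$ be the set of edge loops in $X$ that are nullhomotopic in $Y$. Given
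  $c\colon\Omega_{X\subset Y}\to\R_{>0}$, an $\epsilon$-flat bundle over $X$ is \emph{$(c,\epsilon)$-flat} if
  $\|T_\omega-1\|\leq c(\omega)\epsilon$ for all $\omega\in\Omega_{X\subset Y}$.
\end{dfn}

The ambient complex $Y$ is always connected and may be infinite. We call $X$ a \emph{core} of $Y$ if $X$ is finite and connected and
$\pi_1X\to\pi_1Y$ is onto.

Constants never depend on $A$, $V$, $\epsilon$, or on the bundles and operators under consideration. They may depend on the \emph{fixed
data}: spaces, maps, coverings, control functions such as $c$, and choices made in terms of these. We write $a\approx b$ if
$\|a-b\|\leq C\epsilon$, where $C$ depends only on the fixed data and on the paths and group elements that occur. Such relations
between unitaries can be multiplied, because the errors add.

The Lipschitz condition for an edge $(p,q)$ of a simplex $\sigma$ gives
\begin{equation}\label{eq:edge}
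  \|T_{(p,q)}-\Phi_\sigma(q)\Phi_\sigma(p)^*\|\leq\sqrt2\,\epsilon.
\end{equation}

\begin{lem}\label{lem:loops}
  For every finite complex $X$ there is $c\colon\Omega_{X\subset X}\to\R_{>0}$ such that all $\epsilon$-flat bundles over $X$ are
  $(c,\epsilon)$-flat.
\end{lem}
\begin{proof}
  A nullhomotopic edge loop can be made constant by inserting and deleting finitely many backtracks and boundaries of $2$-simplices. A
  backtrack does not affect the transport. By \eqref{eq:edge}, the boundary of a $2$-simplex changes it by at most $3\sqrt2\,\epsilon$.
\end{proof}

\subsection{Example: bundles with connection}

Triangulations of manifolds are understood to be smooth. In a smooth frame, a compatible connection has the form $d+\theta$ with a
skew-adjoint $\mathcal L(V)$-valued $1$-form $\theta$, and its curvature is $d\theta+\theta\wedge\theta$; see \cite{Schick} for Hilbert
modules. The next statement is known \cite{HS,MT,Hunger}. We include the usual radial gauge argument (cf.\ \cite{Uhlenbeck}).

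\begin{prop}\label{prop:radial}
  For a closed triangulated Riemannian manifold $M$ there is $C>0$ such that every bundle with a compatible connection satisfying
  $\|\mathcal R^\nabla\|\leq\epsilon$ admits frames making it $C\epsilon$-flat.
\end{prop}
\begin{proof}
  Take the barycentre of $\sigma$ as origin, and define $\Phi_\sigma$ by parallel transport along rays. The connection form
  $\theta_\sigma$ of this frame vanishes on the radial vector field $\xi$. Cartan's formula gives
  $L_\xi\theta_\sigma=\iota_\xi d\theta_\sigma=\iota_\xi\mathcal R^\nabla$, and therefore
  \[
    (\theta_\sigma)_x(v)=\int_0^1t\,\mathcal R^\nabla_{tx}(x,v)\,dt.
  \]
  So $\theta_\sigma\approx0$. For $\Psi=\Phi_\tau^*\Phi_\sigma$ we get $d\Psi=\Psi\theta_\sigma-\theta_\tau\Psi\approx0$ on the convex
  set $\tau$.
\end{proof}

\section{The cocycle lemma}\label{sec:cocycle}

The unitary part of an invertible operator $a$ is $\pol(a)=a(a^*a)^{-1/2}$. If $u$ is unitary and $\|a-u\|<\frac14$, then $z=a^*a-1$
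has norm less than $\frac9{16}$, and the binomial series for $(1+z)^{-1/2}$ can be differentiated term by term. Hence $\pol$ is smooth
on the ball of radius $\frac14$ about $u$, its derivative there is bounded by an absolute constant $L\geq1$, and $\pol(u)=u$.

A continuous function on an open subset of a complex is called \emph{smooth} if it is smooth on each simplex. We put
$\|h\|_{C^1}=\sup\|h\|+\sup\|dh\|$, where derivatives are taken along simplices.

\begin{lem}[Cocycle lemma]\label{lem:cocycle}
  Let $U_1,\ldots,U_N$ be open subsets of a finite complex $X$. Let $r_i\colon X\to[0,1]$ be smooth with support in $U_i$, and assume
  that at each point some $r_i$ equals $1$. Then there are $C,\delta>0$ with the following property. If
  $u_{ij}\colon U_i\cap U_j\to U(V)$ are locally constant maps with
  \[
    \|u_{ij}u_{jk}-u_{ik}\|\leq\epsilon\leq\delta\quad\text{on }U_i\cap U_j\cap U_k,
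  \]
  then there are smooth maps $g_{ij}\colon U_i\cap U_j\to U(V)$ with
  \[
    g_{ij}g_{jk}=g_{ik}\qquad\text{and}\qquad\|g_{ij}-u_{ij}\|_{C^1}\leq C\epsilon.
  \]
  If $X$ triangulates a manifold on which the $r_i$ are smooth, then the $g_{ij}$ are smooth on that manifold as well.
\end{lem}
\begin{proof}
  Start with $g_{ij}=u_{ij}$. For $m=1,\ldots,N$ in turn, replace all $g_{ij}$ simultaneously by
  \begin{equation}\label{eq:step}
    \pol(g_{ij}+r_mh_{ij}),\qquad\text{where }h_{ij}=g_{im}g_{jm}^*-g_{ij},
  \end{equation}
  and where $r_mh_{ij}$ is extended by zero outside $U_m$. This preserves smoothness in either sense.

  \emph{Estimate.} Let $R=\max_m\|r_m\|_{C^1}\geq1$, $C=(8LR)^N$ and $\delta=1/(5C)$. Suppose that before step $m$ we have
  $\|g_{ij}-u_{ij}\|_{C^1}\leq K\epsilon$ for all $i,j$, with $K=(8LR)^{m-1}$. Since $\|u_{im}u_{jm}^*-u_{ij}\|\leq\epsilon$ and
  $du_{ij}=0$, we get $\|h_{ij}\|\leq(3K+1)\epsilon$ and $\|dh_{ij}\|\leq3K\epsilon$. Thus
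  \[
    \|g_{ij}+r_mh_{ij}-u_{ij}\|_{C^1}\leq8RK\epsilon<\tfrac14.
  \]
  So \eqref{eq:step} is defined, and its $C^1$-distance from $u_{ij}$ is at most $8LRK\epsilon$.

  \emph{Exactness.} Fix $x\in X$ and choose $m$ with $r_m(x)=1$. After step $m$ we have $g_{ij}(x)=a_ia_j^*$ for all $i,j$ with
  $x\in U_i\cap U_j$, where the unitary $a_i$ is the previous value of $g_{im}(x)$. For a family of this form every $h_{ij}(x)$
  vanishes, so the later steps change nothing at $x$. Finally, $(a_ia_j^*)(a_ja_k^*)=a_ia_k^*$.
\end{proof}

\section{Almost representations and almost flat bundles}\label{sec:representations}

Let $\Gamma$ be a group and $\kappa\colon\Gamma\times\Gamma\to\R_{>0}$ a control function. A \emph{$(\kappa,\epsilon)$-representation}
is a map $\rho\colon\Gamma\to U(V)$ with $\|\rho(\alpha)\rho(\beta)-\rho(\alpha\beta)\|\leq\kappa(\alpha,\beta)\epsilon$ for all
$\alpha,\beta\in\Gamma$. In particular $\rho(1)\approx1$.

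Let $\tilde X\to X$ be a \emph{$\Gamma$-covering} of a finite complex, that is, a principal bundle for a right action of the discrete
group $\Gamma$. An \emph{atlas} is a finite family of continuous sections $s_a\colon Z_a\to\tilde X$ over closed sets that cover $X$.
For two such sections, even from different atlases, we define $\gamma_{ab}\colon Z_a\cap Z_b\to\Gamma$ by $s_b=s_a\gamma_{ab}$. These
maps are locally constant, take finitely many values by compactness, and satisfy the cocycle identity. Since simplices are
contractible, there are \emph{simplicial} atlases, consisting of one section $s_\sigma$ over each simplex $\sigma$.

\begin{dfn}
  A bundle over $X$ \emph{has monodromy $\rho$} with respect to an atlas if it has frames $F_a$ over the sets $Z_a$ with
  \[
    F_a^*F_b\approx\rho(\gamma_{ab})\quad\text{on }Z_a\cap Z_b.
  \]
  The atlas and the constant implicit here belong to the fixed data.
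\end{dfn}

Atlases and frames can be pulled back along any continuous map $f$. So if $E$ has monodromy $\rho$ for a covering, then $f^*E$ has
monodromy $\rho$ for the pulled back covering. This is why we shall need no simplicial approximation.

\begin{prop}\label{prop:monodromy}
  Let $X$ be a core of $Y$, let $\Gamma=\pi_1Y$, and let $\tilde X$ be the restriction to $X$ of the universal covering of $Y$. For
  every $c\colon\Omega_{X\subset Y}\to\R_{>0}$ there is $\kappa$ such that each $(c,\epsilon)$-flat bundle $E$ over $X$ has a
  $(\kappa,\epsilon)$-representation as monodromy.
\end{prop}
\begin{proof}
  As $X$ is a core, $\tilde X$ is connected. Fix a vertex $\tilde o\in\tilde X$ over $o\in X$ and identify $E_o$ with $V$. For each
  vertex $\tilde p\in\tilde X$, lying over $p$, choose an edge path from $\tilde o$ to $\tilde p$, and let $t(\tilde p)\colon V\to E_p$
  be the transport along its projection. Edge loops in $\tilde X$ project into $\Omega_{X\subset Y}$. Hence
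  \begin{equation}\label{eq:paths}
    T_\omega\,t(\tilde p)\approx t(\tilde q)
  \end{equation}
  whenever $\omega$ is the projection of an edge path from $\tilde p$ to $\tilde q$. Put $\rho(\alpha)=t(\tilde o\alpha)$. Applying
  \eqref{eq:paths} to the translate by $\beta$ of the path chosen for $\tilde p$, we find
  \begin{equation}\label{eq:equivariant}
    t(\tilde p)\rho(\beta)\approx t(\tilde p\beta).
  \end{equation}
  For $\tilde p=\tilde o\alpha$ this reads $\rho(\alpha)\rho(\beta)\approx\rho(\alpha\beta)$, and the constants in these relations
  define $\kappa$.

  Fix a simplicial atlas. Multiply each $\Phi_\sigma$ on the right by a constant unitary, so that the new frame $F_\sigma$ agrees with
  $t\circ s_\sigma$ at one vertex of $\sigma$. By \eqref{eq:edge} and \eqref{eq:paths}, $F_\sigma(q)\approx t(s_\sigma(q))$ at every
  vertex $q$ of $\sigma$. If $\sigma$ meets $\tau$, then $\sigma\cap\tau$ is a simplex. On it $\gamma_{\sigma\tau}$ is constant, and
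  $F_\sigma^*F_\tau$ is $2\epsilon$-Lipschitz by comparison of both frames with $\Phi_{\sigma\cap\tau}$. Choosing a vertex $q$ of
  $\sigma\cap\tau$ and using \eqref{eq:equivariant}, we obtain
  \[
    F_\sigma^*F_\tau\approx t(s_\sigma(q))^*\,t(s_\sigma(q)\gamma_{\sigma\tau})\approx\rho(\gamma_{\sigma\tau}).\qedhere
  \]
\end{proof}

\begin{prop}\label{prop:existence}
  Let $\tilde X\to X$ be any $\Gamma$-covering of a finite complex, and fix $\kappa$. There are $C\geq1$ and $\delta>0$ such that each
  $(\kappa,\epsilon)$-representation $\rho$ with $\epsilon\leq\delta$ is the monodromy of a $C\epsilon$-flat bundle $E_\rho$ over $X$.
  Moreover, $T_\omega\approx1$ for every edge loop $\omega$ which lifts to a loop in $\tilde X$.
\end{prop}
\begin{proof}
  For a simplex $\sigma$, let $\lambda_\sigma\colon X\to[0,1]$ be the sum of the barycentric coordinates belonging to its vertices. The
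  compact set $\{\lambda_\sigma\geq\frac12\}$ deformation retracts onto $\sigma$, so there is a section $s_\sigma$ of $\tilde X$ over
  it. Let $U_\sigma=\{\lambda_\sigma>\frac12\}$, and choose smooth cutoffs $r_\sigma$ supported in $U_\sigma$ and equal to $1$ on
  $\sigma$. Apply lemma \ref{lem:cocycle} to $u_{\sigma\tau}=\rho(\gamma_{\sigma\tau})$. The resulting cocycle defines a bundle
  $E_\rho$ with frames $F_\sigma$ over $U_\sigma$ such that
  \begin{equation}\label{eq:model}
    F_\sigma^*F_\tau=g_{\sigma\tau}\approx\rho(\gamma_{\sigma\tau}),\qquad dg_{\sigma\tau}\approx0.
  \end{equation}
  The frames $\Phi_\sigma=F_\sigma|_\sigma$ therefore make $E_\rho$ a $C\epsilon$-flat bundle with monodromy $\rho$.

  Let $\omega$ have vertices $p_0,\ldots,p_n=p_0$ and edges $e_1,\ldots,e_n$. Its lift starting at $s_{e_1}(p_0)$ ends at
  $s_{e_1}(p_0)\alpha$, where
  $\alpha=\gamma_{e_1e_n}(p_n)\gamma_{e_ne_{n-1}}(p_{n-1})\cdots\gamma_{e_2e_1}(p_1)$. In the frame $F_{e_1}(p_0)$, the operator
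  $T_\omega$ is
  \[
    g_{e_1e_n}(p_n)\,g_{e_ne_{n-1}}(p_{n-1})\cdots g_{e_2e_1}(p_1)\approx\rho(\alpha).
  \]
  If the lift is closed, then $\rho(\alpha)=\rho(1)\approx1$.
\end{proof}

\begin{prop}\label{prop:uniqueness}
  Let $E,E'$ be bundles over $X$ which have the same $(\kappa,\epsilon)$-representation $\rho$ as monodromy, with respect to two
  atlases of one covering. If $\epsilon$ is less than a constant depending only on the fixed data, then $E\cong E'$.
\end{prop}
\begin{proof}
  Denote the frames by $F_a$ and $F'_b$. Where both are defined, consider the unitary isomorphism
  $w_{ba}=F'_b\,\rho(\gamma_{ba})F_a^*$ from $E$ to $E'$. On the common domain of $w_{ba}$ and $w_{b'a'}$ we have
  \[
    (F'_{b'})^*w_{ba}F_{a'}\approx\rho(\gamma_{b'b})\rho(\gamma_{ba})\rho(\gamma_{aa'})\approx\rho(\gamma_{b'a'})
    =(F'_{b'})^*w_{b'a'}F_{a'}.
  \]
  For small $\epsilon$, any two of the $w_{ba}$ thus differ by less than $1$.

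  Given $x\in X$, extend the value at $x$ of some $w_{ba}$ to a continuous local section $v$ of $\Hom(E,E')$. The domains of the
  $w_{ba}$ are closed and finite in number. So on a small neighbourhood of $x$, the section $v$ satisfies $\|v-w_{ba}\|<1$ for every
  $w_{ba}$, wherever the latter is defined. This condition is convex, and a partition of unity yields a global section $w$ satisfying
  it. Being at distance less than $1$ from a unitary at each point, $w$ is invertible, and $\pol(w)$ is the required isomorphism.
\end{proof}

\section{Almost flat bundles on Riemannian manifolds}\label{sec:manifolds}

Proposition \ref{prop:radial} has the following converse.

\begin{thm}\label{thm:curvature}
  For a closed triangulated Riemannian manifold $M$ there are $C,\delta>0$ such that every $\epsilon$-flat bundle $E$ over $M$ with
  $\epsilon\leq\delta$ admits a smooth structure and a compatible connection with $\|\mathcal R^\nabla\|\leq C\epsilon$.
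\end{thm}
\begin{proof}
  We may assume that $M$ is connected. By lemma \ref{lem:loops} and the three propositions of section \ref{sec:representations},
  $E\cong E_\rho$ for some $\rho$. In the construction of $E_\rho$ we take cutoffs $r_\sigma$ which are smooth on $M$, so that
  $E_\rho$ is a smooth bundle. Let $\nabla^\sigma$ be the flat connection over $U_\sigma$ for which $F_\sigma$ is parallel, and put
  $\nabla=\sum\varphi_\sigma\nabla^\sigma$, where $\varphi_\sigma=r_\sigma/\sum_\tau r_\tau$. This connection is compatible. In the
  frame $F_\tau$ its connection form is $\theta=\sum\varphi_\sigma\theta_\sigma$ with
  $\theta_\sigma=g_{\sigma\tau}^*\,dg_{\sigma\tau}$, and $\theta_\sigma\approx0$ by \eqref{eq:model}. Since
  $d\theta_\sigma=-\theta_\sigma\wedge\theta_\sigma$, we conclude that
  \[
    \mathcal R^\nabla=\sum_\sigma\bigl(d\varphi_\sigma\wedge\theta_\sigma-\varphi_\sigma\,\theta_\sigma\wedge\theta_\sigma\bigr)
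    +\theta\wedge\theta\approx0.\qedhere
  \]
\end{proof}

\section{Pullbacks}\label{sec:pullbacks}

\begin{thm}\label{thm:pullback}
  Let $f\colon Y\to Y'$ be a continuous map of connected simplicial complexes, and let $X\subset Y$ and $X'\subset Y'$ be cores with
  $f(X)\subset X'$.
  \begin{enumerate}
    \item For every $c'\colon\Omega_{X'\subset Y'}\to\R_{>0}$ there are $c\colon\Omega_{X\subset Y}\to\R_{>0}$ and $C,\delta>0$ such
      that, for $\epsilon\leq\delta$, the pullback to $X$ of any $(c',\epsilon)$-flat bundle $E'$ over $X'$ is isomorphic to a
      $(c,C\epsilon)$-flat bundle.
    \item Suppose that $f$ induces an isomorphism of fundamental groups. For every $c$ there are $c'$ and $C,\delta>0$ such that, for
      $\epsilon\leq\delta$, any $(c,\epsilon)$-flat bundle $E$ over $X$ is isomorphic to the pullback of a $(c',C\epsilon)$-flat bundle
      over $X'$.
  \end{enumerate}
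  The constants and control functions do not depend on $A$ or $V$.
\end{thm}
\begin{proof}
  Let $\Gamma=\pi_1Y'$ and let $\tilde Y'$ be the universal covering. We use the $\Gamma$-coverings $\tilde Y'|_{X'}$ and
  $f^*\tilde Y'|_X$. The loops in $\Omega_{X'\subset Y'}$ and $\Omega_{X\subset Y}$ lift to loops in these coverings. So the bundles
  $E_\rho$ which proposition \ref{prop:existence} provides over $X'$ and over $X$ are flat in the required sense.

  (1) By proposition \ref{prop:monodromy}, $E'$ has some monodromy $\rho$. Then $f^*E'$ has monodromy $\rho$ too, and by proposition
  \ref{prop:uniqueness} it is isomorphic to the bundle $E_\rho$ over $X$.

  (2) Now $f^*\tilde Y'$ is the universal covering of $Y$, so $E$ has some monodromy $\rho$ by proposition \ref{prop:monodromy}. Take
  the bundle $E_\rho$ over $X'$. Its pullback has monodromy $\rho$, and is isomorphic to $E$ by proposition \ref{prop:uniqueness}.
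\end{proof}

\section{Homological invariance}\label{sec:invariance}

In this section all complexes are connected and have finitely generated fundamental group, so that every compact subset lies in a
core. Let $G$ be an abelian group. A \emph{carrier} of $\eta\in H_{2*}(Y;G)$ is a core $S\subset Y$ together with a class
$\eta_S\in H_{2*}(S;G)$ mapping to $\eta$. A Hermitian bundle over $S$ \emph{detects} $\eta_S$ if its classifying map sends $\eta_S$
to a non-zero element of $H_*(BU;G)$.

\begin{dfn}[\cite{Hunger}]
  A carrier $(S,\eta_S)$ is \emph{large} if there is $c\colon\Omega_{S\subset Y}\to\R_{>0}$ such that, for every $\epsilon>0$, some
  $(c,\epsilon)$-flat Hermitian bundle detects $\eta_S$. The class $\eta$ has \emph{infinite K-area} if it has a large carrier.
\end{dfn}

\begin{thm}\label{thm:invariance}
  Let $f\colon Y\to Y'$ be continuous and let $\eta\in H_{2*}(Y;G)$.
  \begin{enumerate}
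    \item If one carrier of $\eta$ is large, then all of them are.
    \item Infinite K-area of $f_*\eta$ implies infinite K-area of $\eta$.
    \item The converse of (2) holds if $f$ induces an isomorphism of fundamental groups.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $(S,\eta_S)$ be a carrier of $\eta$, and let $S'$ be a core of $Y'$ containing $f(S)$. Then $(S',f_*\eta_S)$ is a carrier of
  $f_*\eta$, and a bundle over $S'$ detects $f_*\eta_S$ precisely when its pullback detects $\eta_S$. By theorem \ref{thm:pullback},
  largeness passes from $(S',f_*\eta_S)$ to $(S,\eta_S)$, and also in the other direction if $f$ induces an isomorphism of fundamental
  groups.

  For $f=\id$ this says that enlarging the core does not affect largeness. Two carriers of $\eta$ have a common enlargement, because a
  homology between their cycles lies in a finite subcomplex. This proves (1), and then the first paragraph gives (2) and (3).
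\end{proof}

The proof uses only that detection is natural and invariant under isomorphism. It therefore applies equally to detection by the Chern
character, and to K-homology classes paired with Hilbert module bundles.

\begin{cor}\label{cor:manifolds}
  Let $M^{2n}$ be a closed connected oriented Riemannian manifold, and let $\phi\colon M\to B\pi_1M$ classify its universal covering.
  The following are equivalent:
  \begin{enumerate}
    \item $M$ has infinite K-area in the sense of Gromov;
    \item $[M]\in H_{2n}(M;\Q)$ has infinite K-area;
    \item $\phi_*[M]\in H_{2n}(B\pi_1M;\Q)$ has infinite K-area.
  \end{enumerate}
\end{cor}
\begin{proof}
  Triangulate $M$ and use the carrier $(M,[M])$. Since the Chern classes generate the ring $H^*(BU;\Q)$, a bundle detects $[M]$
  precisely when it has a non-zero Chern number. So (1) implies (2) by proposition \ref{prop:radial} and lemma \ref{lem:loops}, and (2)
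  implies (1) by theorem \ref{thm:curvature}. The equivalence of (2) and (3) is theorem \ref{thm:invariance} for $\phi$, with any
  simplicial model of $B\pi_1M$.
\end{proof}

\end{document}
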